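\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathscr A}
\newcommand{\OO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fdesc}{\text{\rm f-desc}}
\newcommand{\Qlbar}{\overline{\bQ}_\ell}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
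\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmMAIN}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{pro}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\square$\par\medskip}

\begin{document}

\title[Adelic Galois sections]{Adelic Galois sections for subvarieties of Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Finite descent is shown to be the only obstruction to the Hasse principle for every subvariety of a Hilbert modular variety of level $\Gamma_1(N)$, $N\geq 7$, over $\bQ$. For the smooth projective complete intersections of dimension at least two we prove the section conjecture with local conditions. For large level, both results hold unconditionally over every totally real field.
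\end{quotation}

\section{Introduction}

An \textbf{adelic Galois section} of a geometrically connected variety $X$ over a number field $k$ is a continuous splitting $s$ of
\[
\pi_1(X)\to\Gal_k
\]
that has \textbf{local points}. By this we mean a point $(x_w)$ of $X$ with values in the finite adeles such that, at each finite place $w$, the restriction of $s$ to $\Gal_{k_w}$ is $\pi_1(X_{\bar k})$-conjugate to the section $s_{x_w}$ defined by $x_w$. For projective $X$ one also speaks of Selmer sections. For smooth $X$, every element of the set $X(\bA_k)^{\fdesc}$ of adelic points that survive descent under all finite group schemes gives the local points of such a section, by Harari and Stix \cite{HS} Theorem 2.1.

Two questions arise. Does $X(\bA_k)^{\fdesc}\neq\emptyset$ force $X(k)\neq\emptyset$? Is every adelic section induced by a rational point? For projective curves of genus at least $2$, positive answers are predicted by Grothendieck's section conjecture and by Stoll \cite{Stoll} Conjecture 9.1. The usual source of positive answers is a map to an abelian variety with finite Mordell--Weil and Tate--Shafarevich groups, \cite{Stoll} Theorem 8.6, or to a suitable torus \cite{StixLocal}. For general projective curves of genus at least $2$, Betts and Stix \cite{BS} prove that $X(\bA_k)^{\fdesc}$ has finite image in $X(k_v)$ if $k$ has no CM subfield. This image is expected to be $X(k)$.

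Helm and Voloch \cite{HV} brought modularity to bear on the first question and answered it for twisted modular curves over $\bQ$. Baldi and Grossi \cite{BG} did the same for Hilbert modular varieties over $\bQ$, and over totally real fields assuming Serre's modularity conjecture and a case of the absolute Hodge conjecture. Patrikis, Voloch and Zarhin \cite{PVZ} treat Siegel modular varieties, assuming several conjectures. For other uses of modularity in this circle of problems see \cite{Alpoge}, \cite{Steklov} and \cite{Zhou}.

The method of Helm and Voloch produces a rational point of the moduli space with the same Tate module as the local points. That point can differ from the local points, see Example \ref{ex:nonrigid}, and nothing places it on a given subvariety. The two questions therefore remained open for subvarieties.\footnote{A corollary on curves is stated in the introduction of \cite{BG}. Its proof identifies the rational point with the local points, see Remark \ref{rmk:final} (1).}

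\smallskip

We answer them as follows, see Corollary \ref{cor:main} and Proposition \ref{prop:unique}.

\begin{thmMAIN}
Let $Y/\bQ$ be the Hilbert modular variety of level $\Gamma_1(N)$, with $N\geq 7$, for a totally real field $E$.
\begin{enumerate}
\item There is a prime $p\in\{2,3,5\}$, depending only on $N$, such that for every subvariety $X\subseteq Y$ the image of
\[
X(\bA_\bQ)^{\fdesc}\to X(\bQ_p)
\]
is $X(\bQ)$. In particular, finite descent is the only obstruction to the Hasse principle for $X$.
\item If $X\subset Y$ is a smooth projective complete intersection of dimension at least $2$, then every Selmer section of $X$ comes from a rational point. This point is unique if $N$ is a prime that is inert in $E$.
\end{enumerate}
\end{thmMAIN}

We prove this over any totally real base field, with an explicit bound on the level, and also for twisted level structures. The varieties in (2) exist in every dimension $\geq 2$ and with arbitrarily many rational points, and none of their finite \'etale covers has a non-constant map to an abelian variety, see Example \ref{ex:many}. For curves we obtain the existence of a rational point and the set of Betts and Stix, but not the full section conjecture.

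\section{Review of real multiplication}\label{sec:review}

We fix a totally real field $E$ of degree $g$ with ring of integers $\OO$. An \textbf{RM variety} is an abelian variety $A$ of dimension $g$ with an action of $\OO$. In characteristic $0$ its full Tate module $T(A)$ is free of rank $2$ over $\widehat\OO$. For a prime $\lambda$ of $\OO$ we write $V_\lambda(A)$ for the $\lambda$-adic rational Tate module, which has dimension $2$ over $E_\lambda$. We use two standard facts, see \cite{Ribet} Chapters II and III.
\begin{enumerate}
\item[(i)] In any characteristic, the trace of an $\OO$-linear endomorphism of $A$ on $V_\lambda(A)$ lies in $\OO$ and is independent of $\lambda$, for $\lambda$ prime to the characteristic. The same holds for an abelian variety with an action of an arbitrary number field up to isogeny, with traces in that field.
\item[(ii)] An RM variety over a finite extension of $\bQ_p$ acquires either good or split totally toric reduction over a further finite extension. Indeed, the character group of the toric part is an $\OO$-module of $\bZ$-rank at most $g$.
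\end{enumerate}

Let $k$ be a number field, $\fc$ a fractional ideal of $E$, and $M$ a finite $\OO[\Gal_k]$-module. We consider triples $(A,\mu,\alpha)$ over $k$-schemes. Here $A$ is an abelian scheme whose fibres are RM varieties, $\mu$ identifies $\fc$ with the module of symmetric $\OO$-linear maps $A\to A^\vee$ so that the totally positive elements correspond to the polarizations, and $\alpha:M\inj A$ is an $\OO$-linear closed immersion.

We always assume that these triples have no nontrivial automorphisms. This holds if $M$ has an element whose annihilator $\fn$ has norm $\Nm\fn>4^g$. Indeed, an automorphism $\zeta\neq1$ has finite order and determinant $1$ on every $V_\lambda$. By (i) the map $1-\zeta$ is an isogeny, its degree is at most $4^g$, and its kernel contains $\alpha(M)$.

The triples are then classified by a smooth quasi-projective $k$-variety \cite{Rapoport}. From now on $Y/k$ is a geometrically connected component of it that is defined over $k$, and $\cA\to Y$ is the universal family. For $M=\OO/\fn$ with trivial Galois action the moduli space is geometrically connected, and we denote it by $Y_1(\fn)$. Subvarieties are locally closed.

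\begin{lem}\label{lem:csp}
Let $g\geq2$, and let $(A,\mu,\alpha)$ be a geometric point of $Y$. The monodromy action identifies $\pi_1(Y_{\bar k})$ with the group of those $\widehat\OO$-linear automorphisms of $T(A)$ that preserve $\alpha$ and the Weil pairings attached to $\mu$.
\end{lem}
\begin{pro}
We have $Y(\bC)=\Gamma\backslash\bH^g$, where $\Gamma$ is the stabilizer of $\alpha$ in $\SL_\OO(H_1(A,\bZ))$ and acts freely. The field $E$ has at least two archimedean places and is not totally imaginary. So every subgroup of finite index in $\Gamma$ is a congruence subgroup, by Serre \cite{SerreCSP} Th\'eor\`eme 2. This gives injectivity, and strong approximation for $\SL_2$ gives the image.
\end{pro}

The minimal compactification $Y^\ast$ is projective over $k$, and $Y^\ast\setminus Y$ is finite \cite{Chai}. By a \textbf{smooth projective complete intersection} of dimension $d$ in $Y$ we mean a smooth subvariety $X\subset Y$ of dimension $d$ that is the zero locus in $Y^\ast$ of $g-d$ sections of a very ample line bundle. If $d\geq2$, then $X$ is geometrically connected and
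\begin{equation}\label{eq:lefschetz}
\pi_1(X_{\bar k})\xrightarrow{\sim}\pi_1(Y_{\bar k}).
\end{equation}
Indeed, the Lefschetz theorem for smooth quasi-projective varieties, \cite{GM} Part II \S1.2, asserts this with $X(\bC)$ replaced by a small neighbourhood in $Y(\bC)$, and the compact set $X(\bC)$ is a deformation retract of such a neighbourhood.

\section{From Tate modules to local points}

Let $K/\bQ_p$ be a finite extension. We call an RM variety $B/K$ \textbf{rigid} if
\begin{equation}\label{eq:rigid}
\End_{E_\lambda[\Gal_K]}\big(V_\lambda(B)\big)=E_\lambda
\end{equation}
for some $\lambda\nmid p$. The isogeny theorem fails over $K$ in general, but it holds for rigid RM varieties. For Tate curves this is due to Serre \cite{SerreAb} IV A.1.4, whose argument we follow in the toric case, see also \cite{Ribet} Chapter III. For elliptic curves with potentially good reduction one may compare Volkov's classification \cite{Volkov}.

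\begin{prop}\label{prop:local}
Let $B$ and $B'$ be RM varieties over $K$.
\begin{enumerate}
\item If $B$ does not have potentially good reduction, then $B$ is rigid.
\item If $B$ is rigid, then \eqref{eq:rigid} holds for all $\lambda$, including those above $p$.
\item If $B$ is rigid and $V_\lambda(B')\cong V_\lambda(B)$ as $E_\lambda[\Gal_K]$-modules for all $\lambda$, then there is an $\OO$-linear isogeny $B'\to B$ over $K$.
\end{enumerate}
\end{prop}
\begin{pro}
We put $E_\ell=E\otimes\bQ_\ell$ and $V_\ell=\bigoplus_{\lambda\mid\ell}V_\lambda$. In (3) the varieties $B$ and $B'$ have the same potential reduction type, by the criterion of N\'eron--Ogg--Shafarevich.

\smallskip

Assume first that $B$ has split toric reduction over a finite extension $L/K$. Then $B_L$ is the rigid analytic quotient of a split torus by a lattice. After tensoring with $\bQ$, both the lattice and the cocharacter group of the torus are lines over $E$, and we choose bases. The inclusion of the lattice in the torus is then given by a period
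\[
q\in L^\ast\otimes_\bZ E,
\]
whose valuation $\ord(q)\in E$ is nonzero. For every prime $\ell$ there is an exact sequence of $E_\ell[\Gal_L]$-modules
\begin{equation}\label{eq:tate}
0\to E_\ell(1)\to V_\ell(B)\to E_\ell\to0,
\end{equation}
and its class is the Kummer class of $q$ in $H^1(L,\bQ_\ell(1))\otimes_\bQ E$. The valuation extends to a linear form on $H^1(L,\bQ_\ell(1))$. Since $\ord(q)\neq0$, each $V_\lambda(B)$ is a non-split extension of two distinct characters of $\Gal_L$. Its endomorphisms are therefore scalar, already over $L$. This proves (1), and (2) in the toric case.

For (3) we enlarge $L$ so that $B'$ has a period $q'$ as well. An isomorphism $V_p(B')\cong V_p(B)$ respects the sequences \eqref{eq:tate}. So the Kummer classes satisfy $q=cq'$ with $c\in E_p^\ast$, where we write the groups additively. Taking valuations we find
\[
c=\ord(q)/\ord(q')\in E^\ast.
\]
The Kummer map $L^\ast\otimes\bQ\to H^1(L,\bQ_p(1))$ is injective, because $L^\ast$ is the product of $\bZ$, a finite group and a power of $\bZ_p$. Hence $q=cq'$ holds in $L^\ast\otimes E$. An integral multiple of $c$ now defines an $\OO$-linear isogeny between the two tori that maps one lattice into the other. It induces an analytic, hence algebraic, isogeny $\psi:B'_L\to B_L$. As $\Gal_L$ has scalar commutant, $V_\lambda(\psi)$ is a scalar multiple of the given $\Gal_K$-equivariant isomorphism for each $\lambda$. Therefore $\psi$ is defined over $K$.

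\smallskip

Assume now that $B$ is rigid and that $B$ and $B'$ have good reduction over a finite Galois extension $L/K$ with group $G$. Let $\bar B$ and $\bar B'$ be the special fibres, and set
\[
H=\Hom_\OO(\bar B',\bar B)\otimes\bQ.
\]
The group $G$ acts semilinearly on the N\'eron models, and so it acts $E$-linearly on $H$. Tate's theorem over finite fields, see \cite{TateEnd} and \cite{WM}, gives after taking invariants
\begin{align}
H^G\otimes_EE_\lambda&=\Hom_{E_\lambda[\Gal_K]}\big(V_\lambda(B'),V_\lambda(B)\big)\qquad\text{for }\lambda\nmid p,\label{eq:tatel}\\
H^G\otimes_\bQ\bQ_p&=\big(\Hom_\OO(\bar B'[p^\infty],\bar B[p^\infty])\otimes\bQ\big)^G.\label{eq:tatep}
\end{align}
By \cite{TatePdiv} Theorem 4, a $\Gal_L$-equivariant map of $p$-adic Tate modules extends uniquely to the $p$-divisible groups over the ring of integers of $L$. Reduction of homomorphisms is injective, so that \eqref{eq:tatep} yields
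\begin{equation}\label{eq:red}
\Hom_{E_p[\Gal_K]}\big(V_p(B'),V_p(B)\big)\inj H^G\otimes_\bQ\bQ_p.
\end{equation}
For $B'=B$, rigidity and \eqref{eq:tatel} show that $H^G=E$. Then (2) follows from \eqref{eq:tatel} and \eqref{eq:red}.

In the situation of (3), formula \eqref{eq:tatel} shows that $H^G$ is a line over $E$, spanned by an isogeny $\bar\psi$. The given isomorphism $\theta:V_p(B')\to V_p(B)$ is sent by \eqref{eq:red} to $c\bar\psi$ with $c\in E_p$. Both maps are quasi-isogenies, so $c$ is invertible. For a suitable integer $n\geq1$, the map $nc^{-1}\theta$ is thus a homomorphism of $p$-divisible groups that lifts the one induced by $n\bar\psi$. By the theorem of Serre and Tate, \cite{Katz} Theorem 1.2.1, and Grothendieck's existence theorem, $n\bar\psi$ lifts to an isogeny $B'_L\to B_L$. The lift is $\OO$-linear and $G$-invariant because its reduction is, and so it is defined over $K$.
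\end{pro}

A level structure can force all local points to be rigid. Case (a) below is the familiar argument that large torsion causes bad reduction at small primes, as used by Mazur \cite{Mazur}.

\begin{lem}\label{lem:level}
Let $v$ be a place of $k$ above $p$, with residue field of order $\Nm v$. In each of the following cases the fibre $\cA_x$ is rigid for all $x\in Y(k_v)$.
\begin{enumerate}
\item[(a)] $Y=Y_1(\fn)$, and $\fn$ has a divisor $\fm$ prime to $p$ with $\Nm\fm>(1+\sqrt{\Nm v})^{2g}$.
\item[(b)] $M$ has dimension $2$ over $\OO/\lambda$ for a prime $\lambda\nmid p$, and the $\OO[\Gal_{k_v}]$-endomorphisms of $M$ are scalar.
\end{enumerate}
For $k=\bQ$ and $\fn=N\OO$ with $N\geq7$, condition (a) holds for some $p\in\{2,3,5\}$.
\end{lem}

The bound in (a) exceeds $4^g$, so it also guarantees that $Y_1(\fn)$ is a fine moduli space.

\smallskip

\begin{pro}
(a) Suppose that $\cA_x$ has potentially good reduction, and let $\sigma\in\Gal_{k_v}$ lift the Frobenius. By \cite{ST} Theorem 3, the characteristic polynomial $P$ of $\sigma$ on $V_\ell(\cA_x)$ has integer coefficients independent of $\ell\neq p$, and its roots have absolute value $\sqrt{\Nm v}$. The number of torsion points of order prime to $p$ that are fixed by $\sigma$ divides $P(1)$. Hence
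\[
\Nm\fm\leq|P(1)|\leq(1+\sqrt{\Nm v})^{2g},
\]
a contradiction. So Proposition \ref{prop:local} (1) applies.

(b) The commutant of $\Gal_{k_v}$ on the $\lambda$-adic Tate module is saturated, so modulo $\lambda$ it embeds into the commutant on $\cA_x[\lambda]\cong M$. It therefore has rank $1$.

For the last assertion write $N=2^am$ with $m$ odd. The values of $(1+\sqrt p)^2$ for $p=2,3,5$ are less than $6$, $8$ and $11$. If $m\geq7$, we take $p=2$ and $\fm=m\OO$. If $m$ is $1$ or $5$, then $N\geq8$, and we take $p=3$ and $\fm=\fn$. If $m=3$, then $N\geq12$, and we take $p=5$ and $\fm=\fn$.
\end{pro}

\section{From adelic sections to abelian varieties}\label{sec:global}

In this section $k$ is totally real, and $s$ is an adelic section of $Y$ with local points $(x_w)$. We set $A_w=\cA_{x_w}$, and we assume that $A_v$ is rigid for a place $v$ above $p$.

We fix $\bar k\subset\bar k_v$, take the geometric point above $x_v$ as base point, and conjugate $s$ so that it restricts to $s_{x_v}$ on $\Gal_{k_v}$. The fundamental group of $Y$ acts on
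\[
T=T(A_v).
\]
Through $s$, the natural action of $\Gal_{k_v}$ on $T$ thus extends to an $\widehat\OO$-linear action of $\Gal_k$. We write $V_\lambda$ for the associated representation over $E_\lambda$.

The restriction of $T$ to $\Gal_{k_w}$ is isomorphic to $T(A_w)$ for every finite $w$. Since $(x_w)$ is adelic and $\cA\to Y$ spreads out, $A_w$ has good reduction for $w$ outside a finite set $S$ containing $v$. For $w\notin S$ and $\lambda$ of residue characteristic different from that of $w$, the representation $V_\lambda$ is unramified at $w$, and
\[
a_w=\tr(\Frob_w\mid V_\lambda)\in\OO
\]
does not depend on $\lambda$. The Weil pairings on $T$ are equivariant for $\pi_1(Y)$, so the determinant of $V_\lambda$ is the cyclotomic character. In particular, $V_\lambda$ is odd.

The toric case of the next lemma uses the analysis of isogeny characters by Serre \cite{SerreProp} and Mazur \cite{Mazur}.

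\begin{lem}\label{lem:residual}
There are infinitely many primes $\ell$, each with a prime $\lambda\mid\ell$ of $\OO$, such that $\Gal_{k(\zeta_\ell)}$ acts absolutely irreducibly on $T/\lambda T$.
\end{lem}
\begin{pro}
We show that all sufficiently large $\ell\equiv1\bmod 8p$ that split completely in $E$ have this property. For such $\ell$ the space $T/\lambda T$ is a plane over $\bF_\ell$.

\smallskip

Let $A_v$ have potentially good reduction. For $\lambda\nmid p$ the representation $V_\lambda$ is semisimple on an open subgroup of $\Gal_{k_v}$ by \cite{TateEnd}, hence on $\Gal_{k_v}$, and by rigidity it is absolutely irreducible. The elements of the Weil group act through $E$-linear quasi-isogenies of the geometric special fibre, \cite{ST} \S2, so their traces lie in $E$ and are independent of $\lambda\nmid p$. By Burnside's theorem there are $\sigma_1,\dots,\sigma_4$ in the Weil group with
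\[
\delta=\det\big(\tr(\sigma_i\sigma_j)\big)\in E^\ast.
\]
If $\delta$ is a unit at $\lambda$, then the $\sigma_i$ span $\End(T/\lambda T)$, and $\Gal_{k_v}$ acts absolutely irreducibly.

Suppose that $T/\lambda T$ is not absolutely irreducible under $\Gal_{k(\zeta_\ell)}$. By Clifford's theorem this restriction is a sum of two characters over $\bar\bF_\ell$. They are distinct, as otherwise $\Gal_k$ would have cyclic projective image. So the representation becomes reducible over the quadratic subextension of $k(\zeta_\ell)/k$, which for large $\ell$ is $k(\sqrt\ell)$. But $v$ splits in $k(\sqrt\ell)$, a contradiction.

\smallskip

Now let $A_v$ have potentially toric reduction. We choose a finite, totally imaginary Galois extension $F/\bQ$ containing $k$, such that $A_w$ becomes semistable at all places above $w$ for each $w\in S$, and $A_v$ becomes split toric at a place $u_0\mid v$. Let $h$ be the class number of $F$, and write $u_0^h=(\beta)$. We take $\ell$ unramified in $F$ and prime to $S$.

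Suppose that $T/\lambda T$ is reducible over $\bF_\ell$, with characters $\chi,\chi':\Gal_F\to\bF_\ell^\ast$. By \eqref{eq:tate} we may assume that $\chi$ is trivial on the decomposition group at $u_0$. Inertia acts unipotently away from $\ell$, so $\chi$ is unramified there. At a place $u\mid\ell$ the character $\chi$ comes from a finite flat group scheme of order $\ell$ over an absolutely unramified base. On inertia it is therefore trivial or cyclotomic, \cite{Raynaud} Corollaire 3.4.4. Let $\Sigma$ be the set of $u\mid\ell$ at which it is cyclotomic. Fix a prime $\fL\mid\ell$ of $F$, and let $\Phi$ be the set of $\tau\in\Gal(F/\bQ)$ with $\tau^{-1}(\fL)\in\Sigma$. The reciprocity law for $\beta$ reads
\[
1=\chi(\Frob_{u_0})^h\equiv\prod_{u\in\Sigma}\Nm_{F_u/\bQ_\ell}(\beta)\equiv\prod_{\tau\in\Phi}\tau(\beta)\pmod\fL.
\]
For nonempty $\Phi$ the last product is an algebraic integer that is not a unit, so it differs from $1$. There are finitely many such products. Hence $\Phi$ is empty for large $\ell$, the character $\chi$ is everywhere unramified, and $\chi^h=1$.

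Fix a place $u_1$ of $F$ above some $w\notin S$. Then $\Frob_{u_1}^h$ has the eigenvalue $1$ on $T/\lambda T$. So $\ell$ divides the number of points of the reduction of $A_w$ over a fixed finite field, which is impossible for large $\ell$.

Thus $T/\lambda T$ is irreducible for large $\ell$. For large $\ell$ the sequence \eqref{eq:tate} also holds integrally and $\ord(q)$ is a unit at $\lambda$, so inertia at $u_0$ supplies an element of order $\ell$. An irreducible subgroup of $\GL_2(\bF_\ell)$ of order divisible by $\ell$ contains $\SL_2(\bF_\ell)$, \cite{SerreProp} Proposition 15. This group is perfect, and so it lies in the image of $\Gal_{k(\zeta_\ell)}$.
\end{pro}

We now need the following known case of the Fontaine--Mazur conjecture, which rests on Taylor's method of potential modularity \cite{Taylor}.

\begin{thm}[Snowden \cite{Snowden} Corollary 1.1.2 (4)]\label{thm:snowden}
Let $k$ be totally real, let $\ell\geq7$, and let $\rho:\Gal_k\to\GL_2(\Qlbar)$ be continuous and finitely ramified, with cyclotomic determinant. Assume that $\rho$ is de Rham with the Hodge--Tate weights of the Tate module of an elliptic curve at all places above $\ell$, that $\bar\rho$ is irreducible on $\Gal_{k(\zeta_\ell)}$, and that $\rho$ is indecomposable at some finite place prime to $\ell$. Then $\rho$ is a subrepresentation of $V_\ell(B)\otimes\Qlbar$ for an abelian variety $B/k$.
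\end{thm}

The theorem of the introduction uses this only when $\ell$ is unramified in $k$, and $\rho$ is crystalline above $\ell$ and has infinite inertia image at a place $v\nmid\ell$. In that case one can also argue as follows. By \cite{BLGGT} Theorem 4.5.1 the representation becomes modular over a totally real extension. The automorphic representation is special above $v$, so it is realized in the Jacobian of a Shimura curve \cite{Carayol}, and $B$ is the Weil restriction of this Jacobian.

\begin{prop}\label{prop:global}
There is an RM variety $A/k$ with $V_\lambda(A)\cong V_\lambda$ as $E_\lambda[\Gal_k]$-modules for all $\lambda$.
\end{prop}
\begin{pro}
We choose $\lambda_0\mid\ell$ as in Lemma \ref{lem:residual}, with $\ell\geq7$ and $\ell\neq p$, and let $\iota:E\inj\Qlbar$ induce $\lambda_0$. The representation $\rho=V_{\lambda_0}\otimes\Qlbar$ satisfies the hypotheses of Theorem \ref{thm:snowden}. Indeed, above $\ell$ it comes from the RM varieties $A_w$, and at $v$ it is indecomposable by Proposition \ref{prop:local} (2). So $\rho$ occurs in the Tate module of a $k$-simple abelian variety $B$.

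Let $D=\End_k(B)\otimes\bQ$, a division algebra with centre $Z$ and $[D:Z]=d^2$. By Faltings \cite{Faltings} the representation $V_\ell(B)$ is semisimple with commutant $D\otimes\bQ_\ell$. Hence
\[
V_\ell(B)\otimes\Qlbar=\bigoplus_{\tau:Z\inj\Qlbar}W_\tau^{\oplus d}
\]
with irreducible and pairwise non-isomorphic $W_\tau$. They have equal dimension, because $V_\ell(B)$ is free over $Z\otimes\bQ_\ell$. One of them, say $W_{\tau_0}$, is $\rho$, and so $\dim B=d\,[Z:\bQ]$. At a real place of $k$, the invariants of complex conjugation in $H_1(B(\bC),\bQ)$ form a $D$-module of dimension $\dim B$ over $\bQ$. Therefore $d^2[Z:\bQ]\leq\dim B$, and $d=1$.

For almost all $w$ let $b_w\in Z$ be the $Z$-linear trace of the Frobenius of $B$ at $w$. The trace of $\Frob_w$ on $W_\tau$ is $\tau(b_w)$. The $W_\tau$ are pairwise non-isomorphic, so by Chebotarev's theorem the $b_w$ generate $Z$, even if finitely many are omitted. From $\tau_0(b_w)=\iota(a_w)$ we obtain an embedding $Z\inj E$ with $b_w\mapsto a_w$.

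We set $A=B\otimes_ZE$ up to isogeny. It has dimension $g$, and we choose it in its isogeny class so that $\OO$ acts. For every $\lambda$ the representation $V_\lambda(A)$ is absolutely irreducible, again by Faltings' theorem for $B$, and it has the same Frobenius traces as $V_\lambda$. The two are isomorphic by the theorems of Chebotarev and Brauer--Nesbitt.
\end{pro}

\section{On adelic sections and rational points}

It remains to compare the abelian variety of Proposition \ref{prop:global} with the rigid local point.

\begin{thm}\label{thm:main}
Let $k$ be a totally real number field, let $Y/k$ be as in Section \ref{sec:review}, and let $X\subseteq Y$ be a geometrically connected subvariety. Let $s$ be an adelic section of $X$ with local points $(x_w)$, and assume that $\cA_{x_v}$ is rigid for a finite place $v$.
\begin{enumerate}
\item The point $x_v\in X(k_v)$ is a $k$-rational point $y$ of $X$.
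\item If $g\geq2$ and $\pi_1(X_{\bar k})\to\pi_1(Y_{\bar k})$ is injective, then $s$ is conjugate to $s_y$.
\end{enumerate}
\end{thm}
\begin{pro}
We conjugate $s$ in $\pi_1(X)$ so that it restricts to $s_{x_v}$, and apply Section \ref{sec:global} to the induced section of $Y$. Proposition \ref{prop:global} gives $A/k$ together with $\Gal_k$-equivariant isomorphisms $\theta_\lambda:V_\lambda(A)\to V_\lambda$. By Proposition \ref{prop:local} (3) there is an $\OO$-linear isogeny
\[
\psi:A\times_kk_v\to A_v.
\]
By Proposition \ref{prop:local} (2) each $V_\lambda(\psi)$ is a scalar multiple of $\theta_\lambda$. So, although $\psi$ is only defined over $k_v$, the map
\[
T(\psi):T(A)\to T
\]
is equivariant for all of $\Gal_k$. The kernel of $\psi$ is the kernel of $T(\psi)\otimes\bQ/\bZ$, and it is thus a $\Gal_k$-stable $\OO$-submodule of $A(\bar k)$. We divide $A$ by it, and may then assume that $\psi$ is an isomorphism.

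We transport the polarization data $\mu$ and the level structure $\alpha$ of $x_v$ to $A\times_kk_v$. Homomorphisms of abelian varieties and torsion points are defined over $\bar k$, so $\mu$ and $\alpha$ are as well. Both come from the universal family. Therefore the Weil pairings of $\mu$ on $T$ and the map $\alpha:M\to T\otimes\bQ/\bZ$ are equivariant for $\pi_1(Y)$, and hence for $\Gal_k$ acting through $s$. Since $T(\psi)$ is equivariant, $\mu$ and $\alpha$ are defined over $k$.

The triple $(A,\mu,\alpha)$ is a point $y\in Y(k)$ whose image in $Y(k_v)$ is $x_v$. As $x_v$ lies on $X$, so does $y$. This proves (1).

For $\sigma\in\Gal_k$ the element $s_y(\sigma)$ acts on $T=T(A)$ by the Galois action on the Tate module of $A$, and we have just seen that $s(\sigma)$ acts in the same way. So $s(\sigma)s_y(\sigma)^{-1}\in\pi_1(X_{\bar k})$ acts trivially on $T$. Under the hypotheses of (2) it is trivial by Lemma \ref{lem:csp}.
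\end{pro}

\begin{cor}\label{cor:main}
Let $k$ be totally real, and let $Y$ and $v$ satisfy (a) or (b) of Lemma \ref{lem:level}.
\begin{enumerate}
\item For every subvariety $X\subseteq Y$ the image of $X(\bA_k)^{\fdesc}\to X(k_v)$ is $X(k)$.
\item If $X\subset Y$ is a smooth projective complete intersection of dimension at least $2$, or if $X=Y$ and $g\geq2$, then every adelic section of $X$ comes from a point of $X(k)$.
\end{enumerate}
\end{cor}
\begin{pro}
(1) Rational points survive descent. Conversely, a point $(x_w)$ of $X(\bA_k)^{\fdesc}$ lies in $Y(\bA_k)^{\fdesc}$, and so it gives the local points of an adelic section of $Y$ by \cite{HS} Theorem 2.1. Lemma \ref{lem:level} and Theorem \ref{thm:main} (1) show that $x_v$ lies in $Y(k)\cap X(k_v)=X(k)$.

(2) This follows from Lemma \ref{lem:level}, the isomorphism \eqref{eq:lefschetz} and Theorem \ref{thm:main} (2).
\end{pro}

\begin{prop}\label{prop:unique}
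Let $\fn$ be a prime ideal such that $Y=Y_1(\fn)$ and $v$ satisfy (a) of Lemma \ref{lem:level}. Then distinct points of $Y(k)$ have non-conjugate sections. So, for $X$ as in Corollary \ref{cor:main} (2), the map $y\mapsto s_y$ is a bijection from $X(k)$ to the set of conjugacy classes of adelic sections.
\end{prop}
\begin{pro}
Let $(A,\mu,\alpha)$ and $(A',\mu',\alpha')$ have conjugate sections. A conjugating path gives a Galois equivariant $\widehat\OO$-linear isomorphism $\theta:T(A)\to T(A')$ that respects the Weil pairings and the level structures. By Proposition \ref{prop:local} there is an $\OO$-linear isogeny $\psi:A\to A'$ over $k_v$ with $\theta_\lambda=c_\lambda V_\lambda(\psi)$ and $c_\lambda\in E_\lambda^\ast$.

We have $\psi^\ast\mu'=m\mu$ for some $m\in E^\ast$, and the pairings give $c_\lambda^2m=1$ for all $\lambda$. So $m$ is a square at all finite places, and hence in $E$. After multiplying $\psi$ by an element of $E^\ast$ we have $m=1$ and $c_\lambda=\pm1$. The quasi-isogeny $\psi$ then maps $T(A)$ onto $T(A')$, so it is an isomorphism. The isomorphism $c_\fn\psi$ respects both the polarizations and the level structures, and the two points agree.
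\end{pro}

Together with the last assertion of Lemma \ref{lem:level}, this completes the proof of the theorem stated in the introduction.

\begin{ex}\label{ex:many}
Let $k=\bQ$, let $7$ be inert in $E$, and let $\fc$ be the inverse different. An elliptic curve $C/\bQ$ with a rational point of order $7$ defines the rational point $C\otimes\OO$ of $Y=Y_1(7\OO)$. Such curves are parametrized by an open subset of $\bP^1_\bQ$, and its map to $Y$ is non-constant. So $Y(\bQ)$ is infinite.

Let $1\leq d<g$. By Bertini's theorem, any finite subset of $Y(\bQ)$ lies on a smooth projective complete intersection $X\subset Y$ of dimension $d$, cut out by hypersurfaces of large degree. For $d\geq2$ the Selmer sections of $X$ correspond bijectively to $X(\bQ)$. By \eqref{eq:lefschetz} and Lemma \ref{lem:csp}, the group $\pi_1(X_{\bar\bQ})$ is isomorphic to an open subgroup of $\SL_2(\widehat\OO)$. Its open subgroups have finite abelianization, so all finite \'etale covers of $X$ have trivial Albanese variety.
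\end{ex}

The rigidity hypothesis cannot be dropped from Theorem \ref{thm:main} (1).

\begin{ex}\label{ex:nonrigid}
Let $g\geq2$, and let $y=C\otimes\OO$ be as in Example \ref{ex:many}. Choose a prime $p>7$ of good ordinary reduction for $C$. The curve $C$ has potentially multiplicative reduction at $2$, so it has no complex multiplication and is not a canonical lift. Its Serre--Tate parameter $q$ at $p$ therefore has infinite order, see \cite{Katz}.

For $u\in\bZ_p^\ast$ let $C_u/\bZ_p$ be the lift of $C\bmod p$ with parameter $q^{u^2}$. The $p$-divisible groups of $C$ and $C_u$ are isomorphic by a map that is multiplication by $u$ on the connected part and by $u^{-1}$ on the \'etale part. The Tate modules away from $p$ depend only on the reduction. So $T(C_u)\cong T(C)$ over $\bQ_p$, compatibly with the Weil pairings and the points of order $7$.

By Lemma \ref{lem:csp} the points $y_u=C_u\otimes\OO\in Y(\bQ_p)$ all induce the same local section as $y$. Replacing the component of $y$ at $p$ by $y_u$ gives uncountably many points of $Y(\bA_\bQ)^{\fdesc}$ that belong to the section $s_y$ and are not rational.
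\end{ex}

\begin{rmk}\label{rmk:final}
(1) The introduction of \cite{BG} deduces from the existence theorem of that paper that a projective curve with a non-constant map to a Hilbert modular variety has a rational point if its finite descent set is nonempty. The deduction uses that the rational point of $Y$ constructed from the Galois representation equals the given local points. Example \ref{ex:nonrigid} shows that survival of finite descent on $Y$ does not imply this. Theorem \ref{thm:main} provides the equality at rigid places. We do not know how to treat curves without a rigid local point, or maps to $Y$ that are not embeddings.

\smallskip

(2) Let $Y$ and $v$ be as in Corollary \ref{cor:main}, and let $X\subset Y$ be a smooth projective geometrically connected curve. Its genus is at least $2$, as $Y(\bC)$ is covered by a bounded domain. The recent preprint \cite{OpenAI}, Theorem 1.1, states that every section of such a curve over a $p$-adic field comes from a point. With that result all sections of $\pi_1(X)\to\Gal_k$ are adelic, and Theorem \ref{thm:main} (1) gives the weak section conjecture for $X$: there is a section if and only if $X(k)\neq\emptyset$. No other statement of this note depends on \cite{OpenAI}.

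\smallskip

(3) For smooth projective $X$ the local conditions hold automatically if $s$ lifts to the absolute Galois group of $k(X)$. The lift restricts to the $p$-adically closed field $\bar k\cap k_w$. Koenigsmann's lemma, see \cite{Koenigsmann} and \cite{StixHigher} Lemma 1, then gives a $k_w$-point on every finite \'etale cover of $X$ to which $s$ lifts. The compactness argument in the proof of \cite{StixHigher} Proposition 2 turns these points into a local point $x_w$ of $s$.
\end{rmk}

\begin{thebibliography}{BLGGT14}

\bibitem[Al21]{Alpoge} L.~Alp\"oge, \emph{Modularity and effective Mordell I}, arXiv:2109.07917.

\bibitem[BG20]{BG} G.~Baldi, G.~Grossi, \emph{Finite descent obstruction for Hilbert modular varieties}, arXiv:1910.12303, version of July 2020.

\bibitem[BLGGT14]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty, R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014), 501--609.

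\bibitem[BS25]{BS} L.~A.~Betts, J.~Stix, \emph{Galois sections and $p$-adic period mappings}, Ann. of Math. \textbf{201} (2025).

\bibitem[Ca86]{Carayol} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 409--468.

\bibitem[Ch90]{Chai} C.-L.~Chai, \emph{Arithmetic minimal compactification of the Hilbert--Blumenthal moduli spaces}, Ann. of Math. \textbf{131} (1990), 541--554.

\bibitem[Fa83]{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GM88]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HS12]{HS} D.~Harari, J.~Stix, \emph{Descent obstruction and fundamental exact sequence}, in: The arithmetic of fundamental groups, PIA 2010, Springer, 2012, 147--166.

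\bibitem[HV11]{HV} D.~Helm, J.~F.~Voloch, \emph{Finite descent obstruction on curves and modularity}, Bull. London Math. Soc. \textbf{43} (2011), 805--810.

\bibitem[Ka81]{Katz} N.~Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981, 138--202.

\bibitem[Ko05]{Koenigsmann} J.~Koenigsmann, \emph{On the `section conjecture' in anabelian geometry}, J. Reine Angew. Math. \textbf{588} (2005), 221--235.

\bibitem[Ma78]{Mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[Op26]{OpenAI} OpenAI, \emph{The $p$-adic section conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[PVZ16]{PVZ} S.~Patrikis, J.~F.~Voloch, Yu.~Zarhin, \emph{Anabelian geometry and descent obstructions on moduli spaces}, Algebra Number Theory \textbf{10} (2016), 1191--1219.

\bibitem[Ra78]{Rapoport} M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. \textbf{36} (1978), 255--335.

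\bibitem[Ray74]{Raynaud} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[Ri76]{Ribet} K.~Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.

\bibitem[Se68]{SerreAb} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Se70]{SerreCSP} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. \textbf{92} (1970), 489--527.

\bibitem[Se72]{SerreProp} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[ST68]{ST} J.-P.~Serre, J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[Sn09]{Snowden} A.~Snowden, \emph{On two dimensional weight two odd representations of totally real fields}, arXiv:0905.4266.

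\bibitem[Ste26]{Steklov} B.~Steklov, \emph{Fermat's Last Theorem for Selmer sections}, arXiv:2602.17746.

\bibitem[Sti12]{StixHigher} J.~Stix, \emph{Birational $p$-adic Galois sections in higher dimensions}, arXiv:1202.2781.

\bibitem[Sti15]{StixLocal} J.~Stix, \emph{On the birational section conjecture with local conditions}, Invent. Math. \textbf{199} (2015), 239--265.

\bibitem[Sto07]{Stoll} M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\bibitem[Ta66]{TateEnd} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem[Ta67]{TatePdiv} J.~Tate, \emph{$p$-divisible groups}, in: Proceedings of a conference on local fields, Springer, 1967, 158--183.

\bibitem[Tay02]{Taylor} R.~Taylor, \emph{Remarks on a conjecture of Fontaine and Mazur}, J. Inst. Math. Jussieu \textbf{1} (2002), 125--143.

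\bibitem[Vo01]{Volkov} M.~Volkov, \emph{Les repr\'esentations $\ell$-adiques associ\'ees aux courbes elliptiques sur $\bQ_p$}, J. Reine Angew. Math. \textbf{535} (2001), 65--101.

\bibitem[WM71]{WM} W.~Waterhouse, J.~Milne, \emph{Abelian varieties over finite fields}, Proc. Sympos. Pure Math. \textbf{20}, Amer. Math. Soc., 1971, 53--64.

\bibitem[Zh26]{Zhou} Z.-P.~Zhou, \emph{The section conjecture for projective Fermat curves over the rational numbers}, arXiv:2612.37200.

\end{thebibliography}

\end{document}
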